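\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,algorithm,algorithmic}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\E}{\mathbf{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fsh}{f_{\mathrm{sh}}}

\title{Optimal Sliding Window Approximation for $k$-Center and Diversity\\ in High Dimensions via Recursive Bucketing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Grid-based sliding window algorithms solve $k$-center and diversity maximization almost exactly, but their space is exponential in the dimension $d$. We determine the best approximation possible without this cost.

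For a general class of Euclidean objectives $f$, we define a geometric constant $\rho(f)$ and prove that it is a sharp threshold. A deterministic sliding window algorithm attains ratio $\rho(f)+\eps$ while storing $O_{f,\eps}(\log(d\Delta))$ points of $[\Delta]^d$. Any ratio below $\rho(f)$ needs $\Omega(\min\{W,2^{\Omega(d)}\})$ bits, even for randomized algorithms on insertion-only streams of length $W$.

For $k$-center the threshold is $2/\sqrt e\approx1.213$ for every $k$. It is at most $\sqrt2$ for all ten standard diversity objectives, with equality for remote-edge. Our space at these thresholds is exponential in $\poly(k/\eps)$. With space polynomial in $k$ we obtain $\sqrt2+\eps$ for $k$-center and $\sqrt3+\eps$ for diversity, which already improves the factor $2$ known for $k$-center and remote-edge without expiration.
\end{abstract}

\section{Introduction}
A streaming algorithm reads its input once and keeps a small summary. In the \emph{sliding window model}~\cite{DGIM}, it must answer questions about the last $W$ items only. A basic question is how much accuracy is lost because items expire. Smooth histograms~\cite{BO} lose almost nothing for smooth objectives, but clustering and diversity objectives are not smooth enough.

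Epasto, Mahdian, Mirrokni and Zhong~\cite{EMMZ} avoided smoothness by means of \emph{bucketing-based sketches}, which assign items to buckets and retain the newest items of each. They obtained $(1+\eps)$-approximations for $k$-cover, $k$-median, $k$-means and diversity maximization. Their space for $k$-median and $k$-means is polynomial in the dimension (see also~\cite{WZZ}). Their space for diversity contains the factor $O(\sqrt d/\eps)^d$, and the $(1+\eps)$-approximation for $k$-center is also exponential in $d$~\cite{dBMZ}. These objectives can depend on a single point, so sampling does not help. In high dimensions, the known sliding window algorithms for general $k$ use only the triangle inequality, and they lose factors of $4$ or $5$.

In this work, we find the optimal approximation ratios in high dimensions. One sketch attains them for a whole class of objectives. For every objective in the class, the optimal ratio over sliding windows equals the optimal ratio over insertion-only streams. General metrics behave differently: there, expiration raises the deterministic ratio for the diameter from $2$ to $3$~\cite{CSS}.

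\paragraph{Notation and Preliminaries}
Each stream item is a point of $[\Delta]^d$, and different items may have the same location. The window $P$ is the multiset of the last $W$ items, or of all items if fewer have arrived. Norms are Euclidean and $\eps\in(0,1)$. For $\alpha\ge1$, an $\alpha$-approximation of a number $v$ is a number in $[v/\alpha,v]$. We write
\[
\cost(P,Z)=\max_{p\in P}\min_{z\in Z}\|p-z\|,\qquad r_k(P)=\min_{Z\subset\R^d,\,|Z|\le k}\cost(P,Z).
\]
An $\alpha$-approximate \emph{$k$-center} algorithm outputs $k$ centers and a radius at most $\alpha r_k(P)$ such that the resulting balls cover $P$.

A \emph{flat} is a nonempty affine subspace. For a flat $F$, let $\pi_F(p)$ be the projection of $p$ onto $F$, let $\delta_F(p)=\|p-\pi_F(p)\|$, and let $F+q$ be the affine hull of $F\cup\{q\}$. Define $D_F(p,x)\ge0$ by
\begin{equation}\label{eq:D}
D_F(p,x)^2=\|\pi_F(p)-x\|^2+\delta_F(p)^2=\|p-\pi_F(x)\|^2+\delta_F(x)^2 .
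\end{equation}
Both expressions equal $\|\pi_F(p)-\pi_F(x)\|^2+\delta_F(p)^2+\delta_F(x)^2$. Geometrically, $D_F(p,x)$ is the distance from $x$ to a copy of $p$ that has been rotated about $F$ into a new dimension. The triangle inequality gives $\|p-x\|\le\sqrt2\,D_F(p,x)$.

\subsection{Our Results and Comparison to Prior Work}

\paragraph{A sharp threshold for every objective.}
We call an objective \emph{admissible} if it is monotone, scales linearly, is Lipschitz in the pairwise distances, is at least $r_k$ for some $k$, and is nearly attained on a subset of bounded size (Definition~\ref{def:adm}). Its \emph{shadow ratio} $\rho(f)$ is a purely geometric quantity (Definition~\ref{def:chain}).

\begin{theorem}[A simple version of Theorems~\ref{thm:upper} and~\ref{thm:lower}]
Let $f$ be admissible. There is a deterministic sliding window algorithm with ratio $\rho(f)+\eps$ that stores $O_{f,\eps}(\log(d\Delta))$ points. For each fixed $\alpha<\rho(f)$, every randomized $\alpha$-approximation needs $\Omega(\min\{W,2^{\Omega(d)}\})$ bits, already for insertion-only streams of at most $W$ points and $\Delta=O(\sqrt d)$.
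\end{theorem}

Thus the dependence on $d$ jumps from nearly linear to exponential at a single ratio, which is the same in both models. To our knowledge, such thresholds were previously known only for individual problems. Agarwal and Sharathkumar~\cite{AS} found the insertion-only threshold $\sqrt2$ for the diameter. For the minimum enclosing ball, they and Chan and Pathak~\cite{CP} placed it between $(1+\sqrt2)/2$ and $1.22$. A recent preprint~\cite{MEB} determines the enclosing-ball constant in both models. We claim no novelty for that case, which is $k=1$ below.

\begin{table}[h]
\centering\small
\begin{tabular}{|l|l|c|c|c|}
\hline
Problem & Space in $k$ & Prior, insertion-only & Prior, window & This paper, window\\
\hline
$k$-center & polynomial & $2$~\cite{MK,Guha} & $4$~\cite{KC} & $\sqrt2$\\
$k$-center & unrestricted & $1.8$~\cite{KA} & $4$~\cite{KC} & $2/\sqrt e$ (optimal)\\
Remote-edge & polynomial & $2$~\cite{WFM} & $5$~\cite{BELVZ} & $\sqrt3$\\
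Remote-edge & unrestricted & $2$~\cite{WFM} & $5$~\cite{BELVZ} & $\sqrt2$ (optimal)\\
\hline
\end{tabular}
\caption{The best ratios known to us for general $k$ with space polynomial in $d$, $\log\Delta$ and $\log W$. Every entry omits an additive $\eps$.}
\end{table}

\paragraph{$k$-Center.}
The sliding window ratio $6+\eps$ of~\cite{CSS} was recently lowered to $4+\eps$~\cite{KC}; both results hold in general metrics. Without expiration, $2+\eps$ is classical~\cite{MK,Guha}, and Kim and Ahn~\cite{KA} obtained $1.8+\eps$ in Euclidean space using space exponential in $k$. We show that $k$ balls have the same threshold as one.

\begin{theorem}[A simple version of Theorems~\ref{thm:kpoly} and~\ref{thm:kopt}]
For every $k$, Euclidean $k$-center has a deterministic sliding window algorithm with ratio $2/\sqrt e+\eps$ that stores $2^{\poly(k/\eps)}\log(d\Delta)$ points. Any fixed ratio below $2/\sqrt e$ needs $\Omega(\min\{W,2^{\Omega(d)}\})$ bits. Ratio $\sqrt2+\eps$ is attainable with $k^{O(1/\eps^4)}2^{\poly(1/\eps)}\log(d\Delta)$ points.
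\end{theorem}

\paragraph{Diversity maximization.}
Here the task is to select $k$ items that are far apart. The ten measures studied in~\cite{IMMM,EMMZ} are remote-edge, -clique, -tree, -cycle, -star, -bipartition, -pseudoforest, -matching, remote $t$-trees and remote $t$-cycles. All are admissible after normalization, so our algorithm attains the optimal ratio for each.

\begin{theorem}[A simple version of Lemma~\ref{lem:div} and Theorem~\ref{thm:div}]
Each diversity objective $f$ has $\rho(f)\le\sqrt2$, with equality for remote-edge and every $k\ge2$. Ratio $\rho(f)+\eps$ is attainable over sliding windows with $2^{\poly(k/\eps)}\log(d\Delta)$ points, and ratio $\sqrt3+\eps$ with $k^{O(1/\eps^4)}2^{\poly(1/\eps)}\log(d\Delta)$ points.
\end{theorem}

Optimality here concerns the approximation ratio. We do not know whether the thresholds can be reached with space polynomial in $k$. Updates take time polynomial in the size of the sketch, while a query solves an offline instance, in general NP-hard, on the stored points.

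\subsection{High-Level Ideas of Sliding Window Algorithms via Recursive Bucketing}
Consider the diameter of a stream that begins with many nearly orthogonal unit vectors. A small summary forgets most of them. If the next point is opposite to a forgotten vector, the diameter is $2$, while the summary sees only $\sqrt2$. This example is from~\cite{AS}. Our sketch ensures that every loss of information is of this kind.

We keep a low-dimensional flat $F$ and bucket each point by its projection onto $F$ and its distance from $F$. Suppose that the bucket of $p$ later receives many points whose components orthogonal to $F$ are nearly orthogonal to each other. Then one of them can play the role of $p$ rotated about $F$ into a new dimension, and it expires after $p$. Otherwise, the bucket still holds a point $q$ that is correlated with $p$, and $p$ is noticeably closer to $F+q$ than to $F$. We run the same sketch recursively over $F+q$. The distance can drop only a bounded number of times, so bounded depth suffices.

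To handle several points, we take them in order of arrival and continue down one path of the recursion. Their flats are then nested. This is also the condition under which an adversary can hide the points one after another among random rotated copies. Hence the algorithm and the lower bound are governed by the same configurations.

Several ingredients have precedents. Keeping the newest items of each grid bucket, for every guess of the scale, follows~\cite{EMMZ}. Representing a point by a projection and a distance is due to Sohler and Woodruff~\cite{SW}. The alternative between near-orthogonality and geometric progress appears in data-dependent hashing~\cite{AR}, and related progress arguments in~\cite{BHI}. Sequences of growing balls are central to~\cite{AS,CP}. Hiding one item per round is used in~\cite{CDK,FNSZ}. The form of our main theorem, one algorithm whose gap instances yield hardness, is in the spirit of~\cite{Rag}.

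\section{A Recursive Bucketing Framework for the Sliding Window Model}
The sketch has integer parameters $k,s,h\ge1$, an accuracy $\xi\in(0,1/2)$ and a scale $R>0$. Set
\[
\eta=\frac{\xi^2}{100},\qquad \ell=\lfloor\eta^{-2}\rfloor+2,\qquad
m=k\left(\left\lceil\frac{2s}{\eta}\right\rceil+s+2\right),\qquad
B=k\left\lceil2+\frac{4\sqrt{h+1}}{\xi}\right\rceil^{h+1}.
\]
For a flat $F$ of dimension at most $h$, fix a cubical grid of side $\xi R/(4\sqrt{h+1})$ on $F\times\R$. The \emph{cell} of $p$ is the grid cell containing $(\pi_F(p),\delta_F(p))$. Cells have diameter at most $\xi R/4$. We say that $q$ \emph{captures} $p$ over $F$ if
\[
\delta_{F+q}(p)^2\le\min\{R^2,\ \delta_F(p)^2-\eta^2R^2\}.
\]

\begin{definition}[Recursive bucketing sketch]
The sketch is a rooted tree of depth at most $h$. Each node has a flat and a birth time. The root has flat $\{0\}$ and is born before the stream starts. A node of depth less than $h$, with flat $F$, has at most $B$ buckets, indexed by cells. Each bucket lists at most $2m$ items, called \emph{pivots}. Each pivot $q$ has a child node with flat $F+q$, born when $q$ arrives. The sketch starts without buckets, and every item is passed to the root by Algorithm~\ref{alg}.
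\end{definition}

\begin{algorithm}[ht]
\small
\caption{$\textsc{Insert}(\nu,p)$ for a node $\nu$ with flat $F$}\label{alg}
\begin{algorithmic}[1]
\STATE If $\nu$ has depth $h$, return.
\STATE Find the bucket of the cell of $p$, creating it if necessary. Mark it as most recently used.
\STATE If $\nu$ has more than $B$ buckets, delete the least recently used one and its subtrees.
\IF{none of the $m$ newest pivots in the bucket of $p$ captures $p$ over $F$}
\STATE Append $p$ to the bucket, with an empty child whose flat is $F+p$.
\STATE If the bucket has more than $2m$ pivots, delete the oldest one and its subtree.
\ENDIF
\STATE Call $\textsc{Insert}(\nu',p)$ for every child $\nu'$ of $\nu$, in all buckets, including a newly created child.
\end{algorithmic}
\end{algorithm}

The complete algorithm runs this sketch for every power of two $R\in[1,8\sqrt d\Delta]$. It also keeps a side list of the $k+1$ most recently seen distinct locations, each with up to $s$ of its newest items. Let $H\subseteq P$ consist of all window items that are stored anywhere. Expired pivots may still define flats, but they do not belong to $H$.

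Call $P$ \emph{degenerate} if it has at most $k$ distinct locations. In that case the side list contains a copy of every sub-multiset of $P$ of size at most $s$. Otherwise $H$ has more than $k$ distinct locations, so $1/2\le r_k(H)\le r_k(P)\le\sqrt d\Delta$. In particular, one of the scales lies in $[2r_k(P),4r_k(P))$.

\begin{definition}\label{def:settled}
Fix a scale $R$. An item $p\in P$ is \emph{visible} over $F$ if $p\in H$ and $p\in F$. It is \emph{masked} over $F$ if, for every set $X\subset\R^d$ of at most $s$ points and every set of at most $s$ forbidden items, some item $q\in H$ that is not forbidden satisfies
\[
\bigl|\,\|q-x\|-D_F(p,x)\,\bigr|\le\xi R\qquad\text{for all }x\in X.
\]
It is \emph{settled} at a node if it is visible or masked over the flat of that node.
\end{definition}

\begin{theorem}\label{thm:frame}
The algorithm stores $(ks)^{O(h)}(h/\xi)^{O(h^2)}\log(d\Delta)$ points. At any time, the sketch of every scale $R\ge2r_k(P)$ has the following property. Let $p\in P$, and let $\nu$ be a node of depth at most $h-\ell$ that was born no later than the arrival of $p$. Then $p$ is settled at a descendant of $\nu$, possibly $\nu$ itself, that is at most $\ell$ levels below $\nu$ and was also born no later than the arrival of $p$.
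\end{theorem}
\begin{proof}
Each tree has at most $2(2mB)^h$ nodes, which gives the space bound. For the second statement, rescale so that $R=1$. Then $P$ is a union of $k$ sets of diameter at most $1$.

\begin{claim}\label{cla:mask}
Suppose that a node with flat $F$ has a bucket for the cell of $p$ with at least $m$ pivots, and that its $m$ newest pivots belong to $P$. Then $p$ is masked over $F$.
\end{claim}
\begin{proof}
None of these $m$ pivots is captured by an earlier one of them, because it was tested against all the earlier ones when it was appended. At least $m/k$ of them lie in one set of diameter at most $1$. Consider only these, and write $u_q=q-\pi_F(q)$.

Let $q$ precede $q'$. We have $\delta_{F+q}(q')\le\|q-q'\|\le1$, and $q$ does not capture $q'$. Hence $\delta_{F+q}(q')^2>\delta_F(q')^2-\eta^2$. If $u_q\ne0$, this says that $|\langle u_{q'},\hat u_q\rangle|<\eta$, where $\hat u_q=u_q/\|u_q\|$. It follows that $\|u_q\|-\eta\le\langle u_q-u_{q'},\hat u_q\rangle\le1$. After discarding the last pivot, we therefore have at least $m/k-1$ candidates with
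\[
\|u_q\|\le2,\qquad |\langle u_q,u_{q'}\rangle|\le2\eta\quad\text{for distinct candidates }q,q'.
\]
The mean of any $n\ge1/\eta$ of these vectors has squared norm at most $4/n+2\eta\le6\eta<(\xi/4)^2$. So, for a unit vector $w$, fewer than $1/\eta$ candidates have $\langle u_q,w\rangle>\xi/4$. The same holds for $-w$.

Let $c=\pi_F(p)$. For $x\in X$, let $w_x$ be a unit vector parallel to $c-x$, chosen arbitrarily if $x=c$. Since $m/k-1>2s/\eta+s$, some candidate $q$ is not forbidden and has $|\langle u_q,w_x\rangle|\le\xi/4$ for every $x\in X$. Fix $x$, and let $u$ be the component of $u_q$ orthogonal to $w_x$. As $p$ and $q$ have the same cell,
\[
\|q-(c+u)\|\le\xi/2,\qquad \bigl|\,\|u\|-\delta_F(p)\,\bigr|\le\xi/2 .
\]
Finally, $\|c+u-x\|=\sqrt{\|c-x\|^2+\|u\|^2}$. Thus $\|q-x\|$ is within $\xi$ of $D_F(p,x)$.
\end{proof}

Let $F$ be the flat of $\nu$. The node $\nu$ processed $p$. The map $x\mapsto(\pi_F(x),\delta_F(x))$ is $1$-Lipschitz, so $P$ meets at most $B$ cells. The bucket of $p$ has therefore not been deleted since $p$ arrived: this would require $B$ other buckets to have been used by later items.

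If $p$ was appended to the bucket, let $q=p$. Otherwise let $q$ be one of the $m$ then newest pivots that captured $p$. There are three cases.
\begin{enumerate}
\item The pivot $q$ has been deleted. Then $2m$ pivots were appended after $q$, and at most $m-1$ of them arrived no later than $p$. The $m$ newest pivots thus arrived after $p$ and belong to $P$. By Claim~\ref{cla:mask}, $p$ is settled at $\nu$.
\item The pivot $q$ is present and is $p$ itself. Then $p$ is visible at the child of $q$.
\item The pivot $q$ is present and captured $p$. We move to the child of $q$, which was born before $p$ arrived, and repeat the argument there.
\end{enumerate}
After $i\ge1$ moves of the third kind, the squared distance from $p$ to the current flat is at most $1-(i-1)\eta^2$. There are hence at most $\ell-1$ such moves. All nodes whose buckets we inspect have depth less than $h$, and we stop at most $\ell$ levels below $\nu$.
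\end{proof}

\begin{remark}
The memory consists of input points, their ages capped at $W$, and the ordered tree. Flats and cells can be recomputed from the pivots, with grid axes given by Gram--Schmidt. For rational $\xi$, all tests compare rational numbers and their square roots. They can be done exactly in polynomial time, and a stored point costs $O(d\log\Delta+\log W)$ bits.
\end{remark}

\section{The Optimal Ratio in the Sliding Window Model}

\subsection{Objectives and Their Shadows}
\begin{definition}[Admissible objective]\label{def:adm}
Let $f$ assign a nonnegative number to every finite multiset in a Euclidean space of any dimension. It is \emph{admissible}, with parameters $k$, $L\ge1$ and $s(\cdot)$, if the following hold.
\begin{enumerate}
\item $f(Q)\le f(P)$ for $Q\subseteq P$, and $f(\lambda P)=\lambda f(P)$ for $\lambda>0$.
\item If a bijection $P\to Q$ changes every pairwise distance by at most $t$, then $|f(P)-f(Q)|\le Lt$.
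\item $r_k(P)\le f(P)$.
\item For every $P$ and $\xi>0$, some $Q\subseteq P$ with $|Q|\le s(\xi)$ has $f(P)\le(1+\xi)f(Q)$.
\end{enumerate}
\end{definition}

\begin{definition}[Chains and shadows]\label{def:chain}
A \emph{chain} $\Gamma$ in $\R^b$ consists of points $O=(o_1,\dots,o_n)$, flats $F_1\subseteq\dots\subseteq F_n$, and a label, \emph{visible} or \emph{masked}, for each index. A visible index must have $o_j\in F_j$. Write $c_j=\pi_{F_j}(o_j)$ and $\delta_j=\delta_{F_j}(o_j)$.

The \emph{shadow} $\Sh_t(\Gamma)$ contains $o_j$ once for each visible $j$, and the $t$ points $c_j+\delta_je_{j,i}$, $i\in[t]$, for each masked $j$. Here the vectors $e_{j,i}$ are orthonormal and orthogonal to $\R^b$. Put $\fsh(\Gamma)=\sup_tf(\Sh_t(\Gamma))$. The \emph{shadow ratio} $\rho(f)$ is the least $\rho\ge1$ such that $f(O)\le\rho\,\fsh(\Gamma)$ for all chains in all dimensions.
\end{definition}

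Two different members of a shadow that come from indices $i$ and $j$, possibly equal, are at distance
\begin{equation}\label{eq:shadow}
\sqrt{\|c_i-c_j\|^2+\delta_i^2+\delta_j^2}.
\end{equation}
Conditions 1--3 imply $\rho(f)\le1+4L$. Indeed, let $\delta=\max_j\delta_j$. If $\delta>0$, then $\Sh_{k+1}(\Gamma)$ has $k+1$ points at mutual distance $\sqrt2\delta$, so $\fsh(\Gamma)\ge\delta/\sqrt2$. Passing from $O$ to $\Sh_1(\Gamma)$ moves each point by at most $\sqrt2\delta$, so $f(O)\le\fsh(\Gamma)+2\sqrt2L\delta$.

\subsection{Sliding Window Algorithm for Admissible Objectives}
We first show that stored items reproduce the distances~\eqref{eq:shadow}. This step does not need nested flats.

\begin{lemma}\label{lem:real}
Let $n\le s$. For $a\in[n]$, let $p_a\in P$ be visible or masked over a flat $F_a$, and label $a$ accordingly. Assume that the items with visible labels are distinct. Put $c_a=\pi_{F_a}(p_a)$ and $\delta_a=\delta_{F_a}(p_a)$. Then there are distinct items $q_1,\dots,q_n\in H$ such that
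\[
\Bigl|\,\|q_a-q_b\|-\sqrt{\|c_a-c_b\|^2+\delta_a^2+\delta_b^2}\,\Bigr|\le2\xi R\qquad\text{for all }a\ne b.
\]
\end{lemma}
\begin{proof}
List the visible indices first, and take $q_a=p_a$ for them. For each masked index $a$ in turn, obtain $q_a$ from Definition~\ref{def:settled} with $X=\{q_b:b<a\}\cup\{c_b:b>a\}$, forbidding the items already chosen. For $a<b$, the distance $\|q_a-c_b\|$ is within $\xi R$ of $\sqrt{\|c_a-c_b\|^2+\delta_a^2}$, and $\|q_b-q_a\|$ is within $\xi R$ of $\sqrt{\|c_b-q_a\|^2+\delta_b^2}$. For a visible index the corresponding estimate is exact. The lemma follows because $y\mapsto\sqrt{y^2+\delta_b^2}$ is $1$-Lipschitz.
\end{proof}

\begin{theorem}\label{thm:upper}
Let $f$ be admissible, $\xi=\eps/(500L^3)$, $s=s(\xi)$ and $h=s\ell$. The algorithm stores $2^{\poly(s,L,1/\eps,\log k)}\log(d\Delta)$ points, and at all times
\[
f(H)\le f(P)\le(\rho(f)+\eps)f(H).
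\]
\end{theorem}
\begin{proof}
The space bound follows from Theorem~\ref{thm:frame}, and the first inequality from monotonicity. Write $\rho=\rho(f)$. Choose items $O=(o_1,\dots,o_n)$ of $P$, listed in order of arrival, with $n\le s$ and $f(P)\le(1+\xi)f(O)$. If $P$ is degenerate, then $H$ contains a copy of $O$ and we are done. Otherwise take the scale $R\in[2r_k(P),4r_k(P))$. By condition 3, $R<4f(P)$.

Let $\nu_0$ be the root. For $j=1,\dots,n$, apply Theorem~\ref{thm:frame} to $o_j$ and $\nu_{j-1}$, and call the resulting node $\nu_j$. This is allowed because $\nu_{j-1}$ has depth at most $(j-1)\ell$ and was born before $o_j$ arrived. The flats of $\nu_1,\dots,\nu_n$ are nested. Labeling each $o_j$ by the way it is settled gives a chain $\Gamma$, and $\fsh(\Gamma)\ge f(O)/\rho$.

Up to isometry, the shadows of $\Gamma$ have finitely many sub-multisets of size at most $s$. By condition 4, the best one, $Y$, has $f(Y)\ge\fsh(\Gamma)/(1+\xi)$. By~\eqref{eq:shadow} and Lemma~\ref{lem:real}, some items of $H$ have the distances of $Y$ up to error $2\xi R$. Hence
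\[
f(H)\ge f(Y)-2L\xi R\ge\Bigl(\frac1{(1+\xi)^2\rho}-8L\xi\Bigr)f(P)\ge\Bigl(\frac1\rho-10L\xi\Bigr)f(P).
\]
Since $1\le\rho\le5L$, we have $1/\rho-1/(\rho+\eps)\ge\eps/(50L^2)=10L\xi$. This proves the theorem.
\end{proof}

\subsection{Exponential Space is Necessary below the Shadow Ratio}
\begin{theorem}\label{thm:lower}
Let $f$ satisfy conditions 1--3 of Definition~\ref{def:adm}, and let $1\le\alpha<\rho(f)$. There is a constant $c=c(f,\alpha)>0$ such that the following holds for $d,W\ge1/c$ and $\Delta\ge\sqrt d/c$. Every one-pass algorithm that $\alpha$-approximates $f$ with probability at least $2/3$ on insertion-only streams of at most $W$ points of $[\Delta]^d$ uses at least $c\min\{W,2^{cd}\}$ bits. This holds even if its random bits are not counted as memory.
\end{theorem}
\begin{proof}
Fix a chain $\Gamma$ of length $n$ in $\R^b$ with $f(O)>\alpha\fsh(\Gamma)$. After a translation, $0\in F_1$, so all its flats are linear subspaces. Constants below may depend on $\Gamma$, $f$ and $\alpha$. We take $c$ small enough that $d\ge2b$ and $W\ge n$, and set $t=\lfloor\min\{W/n,2^{cd}\}\rfloor$.

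\emph{The two distributions.} Let $U:\R^b\to\R^d$ be a uniformly random linear isometry. The \emph{plain} stream has $n$ blocks. For visible $j$, block $j$ is the point $Uo_j$. For masked $j$, it consists of $t$ points $Uc_j+\delta_jw_{j,i}$. Given $U$, the vectors $w_{j,i}$ are independent and uniform on the unit sphere of $(UF_j)^\perp$. To \emph{plant} a masked block, replace a uniformly random one of its points by $Uo_j$. In the \emph{planted} stream every masked block is planted.

The planted stream contains a copy of $O$, so its value is at least $f(O)$. Consider the plain stream, and fix a small constant $\theta>0$. A uniform unit vector in a subspace of dimension at least $d/2$ has inner product exceeding $\theta$ in absolute value with a given unit vector with probability at most $2e^{-\theta^2d/4}$. For small enough $c$, a union bound shows that with probability at least $0.99$, each $w_{j,i}$ has inner product at most $\theta$ in absolute value with all the others and with the $b$ columns of $U$. All pairwise distances then agree with those of $\Sh_t(\Gamma)$ up to $O(\sqrt\theta)$. The value is therefore at most $\fsh(\Gamma)+O(\sqrt\theta)$.

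All points have norm $O(1)$. Scale them by $\sqrt d/\theta$, round to integers, and apply a fixed translation into $[\Delta]^d$. In the original units this changes distances by at most $\theta$. For small enough $\theta$, the two bounds on the value still differ by a factor greater than $\alpha$. An $\alpha$-approximation thus distinguishes the planted and plain streams with advantage at least $1/3-0.01$.

\emph{Indistinguishability.} Suppose that the algorithm uses $S$ bits. Let $\mathcal H_j$ be the distribution in which only the masked blocks after block $j$ are planted. Thus $\mathcal H_0$ is planted and $\mathcal H_n$ is plain. The distributions $\mathcal H_{j-1}$ and $\mathcal H_j$ coincide unless $j$ is masked and $\delta_j>0$, so assume this.

Condition on the random bits of the algorithm, the restriction of $U$ to $F_j$, and the first $j-1$ blocks. These blocks are not planted. Since the flats are nested, they depend on $U$ only through its restriction to $F_j$. Consequently $w^*=U(o_j-c_j)/\delta_j$ is still uniform on the unit sphere of $(UF_j)^\perp$. Given $w^*$, the blocks after $j$ are independent of block $j$, and they have the same law in both hybrids. It suffices to compare the two laws of $(M,w^*)$, where $M$ is the memory after block $j$.

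In both hybrids, $M$ is the same function of $t$ independent uniform unit vectors $w_1,\dots,w_t$. In $\mathcal H_j$, the vector $w^*$ is independent of them. In $\mathcal H_{j-1}$, it equals $w_J$ for an independent uniform index $J\in[t]$. The relative entropy of the latter law from the former is the mutual information
\[
I(M;w_J)\le I(M;w_J\mid J)=\frac1t\sum_{i=1}^tI(M;w_i)\le\frac{I(M;w_1,\dots,w_t)}t\le\frac St .
\]
The first inequality holds because $w_J$ is independent of $J$, and the second because the $w_i$ are independent. By Pinsker's inequality, the total variation distance is at most $\sqrt{S/t}$. Summing over the hybrids gives $n\sqrt{S/t}\ge0.3$. Hence $S\ge0.09\,t/n^2$, which is the claimed bound for small enough $c$.
\end{proof}

A stream of at most $W$ points lies entirely in the window, so this bound also applies to sliding window algorithms.

\section{Diversity Maximization in the Sliding Window Model}
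Let $k\ge2$. Fix a nonempty family of loopless multigraphs on $[k]$ that is closed under relabeling and whose members all have the same positive number of edges. The \emph{diversity} of $k$ points is the minimum, over the family, of the average edge length. Single edges give remote-edge, the complete graph gives remote-clique, spanning trees give remote-tree, and so on. After the normalization used in~\cite{EMMZ}, all ten objectives have this form. Let $f(P)$ be the largest diversity of $k$ distinct items of $P$, or $0$ if $|P|<k$.

\subsection{The Shadow Ratio of Diversity Objectives}
\begin{lemma}\label{lem:div}
Every diversity objective is admissible with $L=1$ and $s(\cdot)=k$, and has $\rho(f)\le\sqrt2$. For remote-edge, $\rho(f)=\sqrt2$.
\end{lemma}
\begin{proof}
Conditions 1, 2 and 4 are immediate. A maximal subset of $P$ with all pairwise distances greater than $f(P)$ has fewer than $k$ points. Balls of radius $f(P)$ around them cover $P$, which gives condition 3.

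In a chain, let $i<j$. Since $c_i\in F_j$, we have $\|c_i-o_j\|^2=\|c_i-c_j\|^2+\delta_j^2$. Thus
\[
\|o_i-o_j\|\le\delta_i+\|c_i-o_j\|\le\sqrt2\,\sqrt{\|c_i-c_j\|^2+\delta_i^2+\delta_j^2}.
\]
By~\eqref{eq:shadow}, $f(O)\le\sqrt2f(\Sh_1(\Gamma))$.

For remote-edge, take a chain on the real line. Let $o_1=1$ be masked over $\{0\}$. Let $o_2=-1$ and $o_j=10j$ for $3\le j\le k$ be visible over the whole line. Then $f(O)=2$. Any $k$ points of a shadow include two that are among $o_2$ and the copies of $o_1$, and these two are at distance $\sqrt2$.
\end{proof}

\subsection{Sliding Window Algorithm for Diversity Maximization}
\begin{theorem}\label{thm:div}
For every diversity objective there are deterministic sliding window algorithms that output $k$ window items with the following ratios:
\begin{enumerate}
\item $\rho(f)+\eps\le\sqrt2+\eps$, storing $2^{\poly(k/\eps)}\log(d\Delta)$ points;
\item $\sqrt3+\eps$, storing $k^{O(1/\eps^4)}2^{\poly(1/\eps)}\log(d\Delta)$ points.
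\end{enumerate}
Every fixed ratio below $\rho(f)$ is subject to the lower bound of Theorem~\ref{thm:lower}.
\end{theorem}
\begin{proof}
Both algorithms return the best $k$ items of $H$. Part 1 and the lower bound follow from Lemma~\ref{lem:div} and Theorems~\ref{thm:upper} and~\ref{thm:lower}.

For part 2, take $\xi=\eps/100$, $s=k$ and $h=\ell=O(\eps^{-4})$. Theorem~\ref{thm:frame} gives the space bound. A degenerate window is solved exactly. Otherwise take $R\in[2r_k(P),4r_k(P))$ and an optimal solution $o_1,\dots,o_k$. Settle each $o_j$ separately by applying Theorem~\ref{thm:frame} at the root. The flats need not be nested, but in the notation of Lemma~\ref{lem:real} we still have
\[
\|o_i-o_j\|\le\delta_i+\|c_i-c_j\|+\delta_j\le\sqrt3\,\sqrt{\|c_i-c_j\|^2+\delta_i^2+\delta_j^2}.
\]
That lemma gives $f(H)\ge f(P)/\sqrt3-2\xi R\ge(1/\sqrt3-8\xi)f(P)\ge f(P)/(\sqrt3+\eps)$.
\end{proof}

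\section{$k$-Center in the Sliding Window Model}
For $k$-center we must produce balls that also cover the discarded points, so we analyze the sketch directly. The lower bound comes from Theorem~\ref{thm:lower}, since $r_k$ satisfies conditions 1--3 with $L=1$. To see condition 2, recall that $r_1(P)^2$ is the maximum of $\frac12\sum_{p,q}\lambda_p\lambda_q\|p-q\|^2$ over probability vectors $\lambda$ on $P$. Thus $r_1$ is $1$-Lipschitz in the pairwise distances. So is $r_k$, which is the minimum over partitions into $k$ parts of the largest $r_1$ of a part.

\subsection{Offline Geometry of Nested Flats}
Let $\kappa=2/\sqrt e$. In the Hilbert space $L^2[0,1]$, let $\chi_t$ be the indicator of $[0,t]$. Then $\|\chi_t-\chi_{t'}\|^2=|t-t'|$.

\begin{lemma}\label{lem:spiral}
There is $\phi\in L^2[0,1]$ with $\|\chi_t-\phi\|+\sqrt{1-t}\le\kappa$ for all $t\in[0,1]$. Conversely, for every $x\in L^2[0,1]$, some $t\in[0,1]$ has $\|\chi_t-x\|+\sqrt{1-t}\ge\kappa$.
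\end{lemma}
\begin{proof}
Let $t_*=1-\kappa^2/4$. Set $\phi(t)=1-\kappa/(2\sqrt{1-t})$ for $t\le t_*$, and $\phi(t)=0$ afterwards. Substituting $\sigma=\sqrt{1-t}$ and using $\ln(2/\kappa)=1/2$, we get
\[
\|\phi\|^2=\int_{\kappa/2}^1\Bigl(2\sigma-2\kappa+\frac{\kappa^2}{2\sigma}\Bigr)d\sigma
=1-2\kappa+\frac{3\kappa^2}4+\frac{\kappa^2}2\ln\frac2\kappa=(\kappa-1)^2.
\]
Also $\int_0^t\phi\ge t-\kappa(1-\sqrt{1-t})$, with equality for $t\le t_*$. Hence
\[
\|\chi_t-\phi\|^2=t-2\int_0^t\phi+(\kappa-1)^2\le\bigl(\kappa-\sqrt{1-t}\bigr)^2,
\]
again with equality for $t\le t_*$. This proves the first statement.

The function $\phi$ is nonincreasing, takes values in $[0,1]$ and vanishes after $t_*$. So $\phi=\E\chi_T$ for a random variable $T\in[0,t_*]$. Then $\E\|\chi_T-x\|^2=\E\|\chi_T-\phi\|^2+\|\phi-x\|^2$. Some $t\le t_*$ therefore has $\|\chi_t-x\|\ge\|\chi_t-\phi\|=\kappa-\sqrt{1-t}$.
\end{proof}

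\begin{lemma}\label{lem:balls}
Let $F_1\subseteq\dots\subseteq F_n$ be flats at distance at most $r$ from a point $z$, where $r>0$. The balls with centers $\pi_{F_j}(z)$ and radii $\sqrt{r^2-\delta_{F_j}(z)^2}$ all lie in one ball of radius $\kappa r$.
\end{lemma}
\begin{proof}
Scale so that $r=1$, and put $t_j=\delta_{F_j}(z)^2$. Nestedness gives $\|\pi_{F_i}(z)-\pi_{F_j}(z)\|^2=|t_i-t_j|$. So $\chi_{t_j}\mapsto\pi_{F_j}(z)$ extends to an isometry of affine hulls. Project $\phi$ onto the affine hull of the $\chi_{t_j}$ and apply this isometry. By Lemma~\ref{lem:spiral}, the resulting point is within $\kappa-\sqrt{1-t_j}$ of $\pi_{F_j}(z)$ for every $j$.
\end{proof}

\begin{lemma}\label{lem:klow}
For every $k\ge1$, $\rho(r_k)\ge\kappa$.
\end{lemma}
\begin{proof}
Let $\tau$ be the reciprocal of a large integer, $T=\{0,\tau,\dots,1\}$, and $V=\operatorname{span}\{\chi_t:t\in T\}$. For each $t\in T$, choose a finite $\sqrt\tau$-net $O_t$ inside the ball of $V$ with center $\chi_t$ and radius $\sqrt{1-t}$. Let $O$ be the union of these nets. For $x\in V$, take the value of $t$ from the second statement of Lemma~\ref{lem:spiral} and round it down to $T$. The corresponding net has a point at distance at least $\kappa-2\sqrt\tau$ from $x$. Thus $r_1(O)\ge\kappa-2\sqrt\tau$.

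List the points in order of decreasing $t$. Mask those of $O_t$ over the affine hull $F_t$ of $\{\chi_{t'}:t'\in T,\ t'\ge t\}$. This is a chain, and $\pi_{F_t}(0)=\chi_t$. By~\eqref{eq:D}, every shadow copy of $o\in O_t$ has squared norm $\|o-\chi_t\|^2+t\le1$. So all shadows lie in a unit ball.

Finally, append $k-1$ points, visible over $V$, at distance at least $10$ from $O$ and from each other. At any radius below $5$, each of them needs its own ball. The points of the new chain have $k$-center radius at least $\kappa-2\sqrt\tau$, while its shadows have $k$-center radius at most $1$. Let $\tau\to0$.
\end{proof}

\subsection{Coreset Construction via Recursive Bucketing}
From now on, $s=k$ and $\xi=\eps/100$. Let $Z$ be a set of at most $k$ centers. If $p$ is visible or masked over $F$ at scale $R$, then
\begin{equation}\label{eq:cover}
D_F(p,z)\le\cost(H,Z)+\xi R\qquad\text{for some }z\in Z.
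\end{equation}
For a visible item this holds because $p\in H$ and $D_F(p,z)=\|p-z\|$. For a masked item, apply Definition~\ref{def:settled} with $X=Z$ and take the center nearest to $q$.

\begin{theorem}\label{thm:kpoly}
If $h\ge\ell$, then at all times and for every set $Z$ of at most $k$ centers,
\[
\cost(H,Z)\le\cost(P,Z)\le(\sqrt2+\eps/2)\cost(H,Z).
\]
With $h=\ell$, this gives a deterministic $(\sqrt2+\eps)$-approximation for $k$-center over sliding windows that stores $k^{O(1/\eps^4)}2^{\poly(1/\eps)}\log(d\Delta)$ points.
\end{theorem}
\begin{proof}
For a degenerate window the two costs are equal. Otherwise take $R\in[2r_k(P),4r_k(P))$. By Theorem~\ref{thm:frame}, every $p\in P$ is settled at some node. By~\eqref{eq:cover} and $\|p-z\|\le\sqrt2D_F(p,z)$,
\[
\cost(P,Z)\le\sqrt2\bigl(\cost(H,Z)+\xi R\bigr)\le\sqrt2\cost(H,Z)+4\sqrt2\,\xi\cost(P,Z).
\]
Rearranging gives the stated inequality. The algorithm outputs optimal centers for $H$ with radius $(\sqrt2+\eps/2)r_k(H)$. The space bound is that of Theorem~\ref{thm:frame}.
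\end{proof}

\subsection{Sliding Window Algorithm for $k$-Center}
To reach $\kappa$, we move the centers. The query finds one path in the sketch whose flats account for all window points, and applies Lemma~\ref{lem:balls} to it.

\begin{theorem}\label{thm:kopt}
There is a deterministic $(2/\sqrt e+\eps)$-approximation for $k$-center over sliding windows that stores $2^{\poly(k/\eps)}\log(d\Delta)$ points. For every $k$ and every fixed ratio below $2/\sqrt e$, the lower bound of Theorem~\ref{thm:lower} applies.
\end{theorem}
\begin{proof}
The radius returned by an $\alpha$-approximation, divided by $\alpha$, is an $\alpha$-approximation of $r_k(P)$. The lower bound thus follows from Lemma~\ref{lem:klow} and Theorem~\ref{thm:lower}.

For the algorithm, take $h=\ell(\lceil k/\xi^2\rceil+1)$. Theorem~\ref{thm:frame} gives the space bound. A degenerate window is recognized and solved from the side list. Otherwise compute optimal centers $Z$ for $H$, and let $r=r_k(H)$. By Theorem~\ref{thm:kpoly}, $r\le r_k(P)\le2r$. Use the sketch of scale $R\in[4r,8r)$, which satisfies $R\ge2r_k(P)$. Put
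\[
\theta=\xi R,\qquad \bar r=r+2\theta,\qquad \Phi_z(F)=\max\{0,\ \bar r^2-\delta_F(z)^2\}\quad(z\in Z).
\]

\emph{Choosing the path.} Suppose that we are at a node with flat $F$. Call a descendant with flat $F'$ \emph{improving} if it is at most $\ell$ levels lower and $\Phi_z(F')\ge\Phi_z(F)+\theta^2$ for some $z\in Z$. Start at the root, and repeatedly move to an improving descendant \emph{with the earliest birth time}, until none exists. Birth times before the window may be treated as equal. Call the visited nodes $\nu_0,\dots,\nu_n$ and their flats $F_0\subseteq\dots\subseteq F_n$.

Each $\Phi_z$ is nondecreasing along the path and lies in $[0,\bar r^2]$. Since $\bar r/\theta\le1/(4\xi)+2\le1/\xi$, we have $n\le k/\xi^2$. Every $\nu_j$ therefore has depth at most $h-\ell$.

\emph{Covering the window.} Let $p\in P$, and let $\nu_j$ be the last visited node born no later than the arrival of $p$. By Theorem~\ref{thm:frame}, $p$ is settled at a descendant of $\nu_j$, with flat $F'$, that is at most $\ell$ levels lower and was born no later than the arrival of $p$. This descendant is not improving: either $j=n$, or even the earliest improving descendant $\nu_{j+1}$ was born after $p$ arrived.

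By~\eqref{eq:D} and~\eqref{eq:cover}, some $z\in Z$ satisfies
\[
\|p-\pi_{F'}(z)\|^2+\delta_{F'}(z)^2\le(r+\theta)^2\le\bar r^2-\theta^2.
\]
Consequently,
\[
\|p-\pi_{F'}(z)\|^2\le\Phi_z(F')-\theta^2<\Phi_z(F_j).
\]
In particular, both $\Phi_z(F')$ and $\Phi_z(F_j)$ are positive. As $F_j\subseteq F'$, it follows that
\[
\|\pi_{F'}(z)-\pi_{F_j}(z)\|^2=\delta_{F_j}(z)^2-\delta_{F'}(z)^2=\Phi_z(F')-\Phi_z(F_j)<\theta^2.
\]
The triangle inequality now gives
\begin{equation}\label{eq:final}
\|p-\pi_{F_j}(z)\|\le\sqrt{\bar r^2-\delta_{F_j}(z)^2}+\theta .
\end{equation}

\emph{The output.} For each $z\in Z$, apply Lemma~\ref{lem:balls} with radius $\bar r$ to those $F_j$ that have $\Phi_z(F_j)>0$, and replace $z$ by the resulting center. If there is no such flat, keep $z$. This uses only the sketch. By~\eqref{eq:final}, the new centers cover $P$ with radius
\[
\kappa\bar r+\theta=\kappa r+(2\kappa+1)\xi R\le(\kappa+28\xi)r\le(\kappa+\eps)r_k(P).\qedhere
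\]
\end{proof}

\end{document}
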